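\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\underline 1}
\newcommand{\oV}{\overline V}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\neu}[1]{\par\vspace{2ex}\noindent{\bf(#1)}\qquad}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Components of the Versal Deformation of\\ Non-Isolated Toric Gorenstein Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For toric Gorenstein singularities of any dimension that are smooth in codimension two, we study the versal base space in all degrees at once. Under a condition on the three-dimensional faces of the polytope, its reduced components are smooth and correspond to the choices of a maximal Minkowski decomposition of every two-dimensional face. Without this condition, we determine when the base is irreducible and show that its reduction is then smooth.
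\end{abstract}

\tableofcontents

\section{Introduction}

\neu{1.1}
A lattice polytope $P$ defines an affine toric Gorenstein variety $Y$. It is smooth in codimension two if and only if the edges of $P$ are primitive, and we assume this throughout. Altmann computed $T^1_Y$, $T^2_Y$, and the cup product in \cite{T2}. These data approximate the versal base space $S$ to second order.

If $P$ is a polygon, he went on to find $S$ itself \cite{Vers}. Its reduced components are linear spaces, one for each maximal Minkowski decomposition of $P$. In that case $T^1_Y$ sits in a single degree. In higher dimensions a non-rigid $Y$ has non-isolated singularities, $T^1_Y$ occupies infinitely many degrees, and obstructions of arbitrary order may mix them.

\neu{1.2}
Deformations whose degrees lie on one ray are understood through the work of Altmann--Kastner \cite{AK}, Altmann--Constantinescu--Filip \cite{ACF}, and Filip \cite{Fi2}. Mixed degrees have been studied for threefolds in \cite{CFP,Fi1}. Beyond dimension three, Altmann and van Straten \cite{AvS} gave conditions forcing $T^2_Y=0$, and Filip and Zalar \cite{FZ} proved that terminal toric Gorenstein fourfolds are unobstructed.

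Minkowski decompositions of two-dimensional faces also appear in the mirror symmetry of Fano threefolds \cite{CCGGK}. Corti, Hacking, and Petracci used them to construct smoothings of toric Fano threefolds \cite{CHP}.

\neu{1.3}
Here we consider the entire space $S$, in every dimension. Each choice $\delta$ of maximal decompositions of the 2-faces of $P$ defines a subspace $S_\delta\subseteq S$, and these subspaces cover $S_{\rm red}$. We show that smoothness of $S_\delta$ depends only on the 3-faces of $P$. Then we decide it, except when certain polytopes without interior lattice points occur as summands of these faces. This gives the classification of components in Theorem (3.4). The results are collected in \S 3, and \S 7 applies them to toric Fano varieties.

The classification does not cover every $P$. The cases left open are described in (3.5).

\neu{1.4}
The proofs use volume forms twice: to remove obstructions in (5.1), and to produce periods in (5.2). The underlying ideas come from the Bogomolov--Tian--Todorov theorem and from Bloch's semiregularity \cite{Bl}. The Cayley construction of \S 4 is due to Altmann \cite{Mink}. The use of an interior lattice point to restrict obstruction degrees, as in (5.4), follows Filip \cite{Fi1}.

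\section{Versal base spaces, Minkowski summands, and $T^1$}

This section fixes the notation and recalls some known facts. We work over $\C$.

\neu{2.1}
For a vector space $W$ of at most countable dimension, put $\C[[W]]:=\prod_k(\mathrm{Sym}^kW)^*$. This domain is the inverse limit of a sequence of Artinian algebras.

For an affine variety $Y$ there is a formal Kuranishi map $T^1_Y\to T^2_Y$, whose lowest term is given by the cup product (cf.\ \cite{Ma}). Its zero locus $S$ has the ring $\CO_S=\C[[T^1_Y]]/I$, with $I$ a closed ideal. It is the {\em versal base space}: the map from $S$ to the deformation functor of $Y$ on local Artinian algebras is smooth and is bijective on tangent spaces.

The {\em components} of $S$ are the reduced subspaces given by the minimal closed prime ideals of $\CO_S$. A closed subspace with tangent space $W$ is {\em smooth} if its ring is isomorphic to $\C[[W]]$.

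By $A'\to A$ we always denote a small extension of local Artinian algebras, with kernel $J$.

\neu{2.2}
Let $N$ and $M$ be dual lattices of rank $n$, and let $R^*\in M$.
\begin{itemize}
\item
$P\subseteq[R^*=1]$ is a lattice polytope with primitive edges. It need not span this hyperplane. We put $\sigma:=\R_{\ge0}P$ and $Y:=\Spec\C[\sigma^\vee\cap M]$.
\item
A face $G$ of $P$ gives an affine chart $Y(G)\subseteq Y$, with closed orbit $T_G=\Spec\C[G^\perp\cap M]$. The dense torus is $T$. The letter $F$ is reserved for 2-faces.
\item
$U$ is the union of the charts of all edges, and $U^1\subseteq U$ is the union of the charts of all vertices. Both are smooth. We put $U(G):=U\cap Y(G)$.
\item
For $m\in\sigma^\vee\cap M$, let $G_m$ be the face $P\cap m^\perp$.
\item
For $v\in N_\C$, the vector field $\partial_v$ is given by $\partial_vx^m=\langle v,m\rangle x^m$. We denote by $\Omega$ the product of $x^{R^*}$ with an invariant volume form of $T$. It generates the canonical sheaf of $Y$.
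\end{itemize}

\neu{2.3}
All Minkowski summands will be lattice polytopes. A polytope is {\em decomposable} if it is a sum of two summands that are not points.

For a face $G$, let $V(G)$ be the space of complex valued functions $t$ on the edges of $G$ such that
\[
\sum_it_i\,(a_{i+1}-a_i)=0
\]
for each 2-face of $G$. Here $a_1,a_2,\dots$ are the vertices of that 2-face in cyclic order, and $t_i$ is the value on $[a_i,a_{i+1}]$. Put $\oV(G):=V(G)/\C\one$.

Each $t\in V(G)$ has a {\em vertex function} $w$ with values in $(R^*)^\perp\subseteq N_\C$. It is determined up to translation by
\[
w(b)-w(a)=t_{[a,b]}\,(b-a).
\]
A decomposition of $G$ amounts to a partition of its edges into classes whose characteristic functions lie in $V(G)$. The vertex function of a class lists the vertices of the corresponding summand $Q$ (cf.\ \cite[\S 2]{Vers}). We write $1_Q$ for this characteristic function.

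\neu{2.4}
The variety $Y$ is Cohen--Macaulay, and $Y\setminus U$ has codimension at least three. As in \cite{Sch}, this gives
\[
T^1_Y=H^1(U,\Theta)\qquad\mbox{and}\qquad T^2_Y\subseteq H^2(U,\Theta).
\]
Let $K\subseteq T^2_Y$ be the graded submodule of classes that vanish on every $Y(F)$. The next lemma is closely related to the vanishing results of \cite{AvS}.

\head{Lemma}
{\em $T^1_Y$ and $K$ are concentrated in the degrees $m-R^*$ with $m\in\sigma^\vee\cap M$. In such a degree, $K$ injects into $T^2_{Y(G_m)}$.}

\head{Proof}
Let $\Omega^{[1]}$ be the module of reflexive differentials, and let $C$ be the cokernel of $\Omega^1_Y\to\Omega^{[1]}$. The cone of the map from the cotangent complex to $\Omega^{[1]}$ lives in degrees $\le0$ and is supported in codimension $\ge3$. Hence $T^1_Y=\Ext^1(\Omega^{[1]},\CO)$, and
\[
0\to\Ext^2(\Omega^{[1]},\CO)\to T^2_Y\to\Ext^3(C,\CO)
\]
is exact. The last module equals $\mathrm{Hom}(C,\CO/(f_1,f_2,f_3))$ for a regular sequence annihilating $C$. Its associated points therefore have codimension three, so they are generic points of orbits $T_F$. Thus $K\subseteq\Ext^2(\Omega^{[1]},\CO)$.

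By \cite{Da}, we have $\Omega^{[1]}=\bigoplus_{m\in\sigma^\vee\cap M}x^m\otimes G_m^\perp$. Filter this module by $\dim G_m$. The quotients are sums of modules $\omega_G:=\bigoplus_{G_m=G}\C x^m$, which are the canonical modules of the orbit closures. By duality, $\Ext^i(\omega_G,\CO)$ equals $x^{-R^*}\C[\sigma^\vee\cap G^\perp\cap M]$ if $i$ is the codimension of $T_G$, and it vanishes otherwise.

These groups live in the asserted degrees. In degree $m-R^*$, they do not change when $x^m$ is inverted. Both properties pass to $\Ext^i(\Omega^{[1]},\CO)$.
\qed

\neu{2.5}
We will need Altmann's formula \cite{Flip}
\[
T^1_Y=\bigoplus_{m\in\sigma^\vee\cap M}\oV(G_m)\cdot x^m
\]
together with explicit cocycles. The summand for $m$ has degree $m-R^*$.

The restriction $H^1(U,\Theta)\to H^1(U^1,\Theta)$ is injective. A field $x^{m-R^*}\partial_v$ is regular on the chart of a vertex $a$ if and only if $a\notin G_m$ or $v\in\C a$. So in degree $m-R^*$,
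\[
H^1(U^1,\Theta)=\Big(\bigoplus_{a\in G_m}N_\C/\C a\Big)\Big/N_\C .
\]
Represent a class by vectors $w(a)\in(R^*)^\perp$. It extends to $U$ if and only if $w(b)-w(a)\in\C(b-a)$ for all edges $[a,b]$ of $G_m$. This proves the formula.

Thus $t\,x^m$ is represented on $U^1$ by the differences of the fields $x^{m-R^*}\partial_{w(a)}$. Here $w$ is the vertex function of $t$, extended arbitrarily outside $G_m$. The restriction of $t\,x^m$ to $Y(F)$ is $t|_F\,x^m$ if $F\subseteq G_m$, and it is zero otherwise.

\section{The components of the versal base space}

\neu{3.1}
A decomposition of a polygon is {\em maximal} if it has no proper refinement. Its classes of edges will be called {\em blocks}. Let $\delta=(\delta_F)$ be a choice of a maximal decomposition for every 2-face of $P$. No compatibility between these choices is required.

For a face $G$, the blocks of all $F\subseteq G$ generate an equivalence relation on the edges of $G$. Its classes define a decomposition of $G$ into the {\em $\delta$-summands} of $G$. Let $V_\delta(G)\subseteq V(G)$ be the space of functions that are constant on these classes, and put
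\[
T^1_\delta:=\bigoplus_{m\in\sigma^\vee\cap M}\oV_\delta(G_m)\cdot x^m\ \subseteq\ T^1_Y .
\]

An invariant divisor $D$ on $U(F)$ is given by integers $D_i$ attached to the vertices $a_i$ of $F$. The formula
\[
\langle t,D\rangle:=\sum_it_i\,(D_{i+1}-D_i)
\]
defines a perfect pairing between $\oV(F)$ and $\Pic U(F)\otimes\C$. Let $\Lambda_F\subseteq\Pic U(F)$ be the annihilator of $\oV_\delta(F)$.

\head{Definition}
A deformation $Y_A$ of $Y$ has {\em type $\delta$} if, for every $F$, all line bundles in $\Lambda_F$ extend to the open subscheme of $Y_A$ supported on $U(F)$.

\neu{3.2}
{\bf Theorem:}
{\em
\begin{itemize}
\item[(1)]
The deformations of type $\delta$ are cut out by a closed subspace $S_\delta\subseteq S$. Its tangent space is $T^1_\delta$.
\item[(2)]
Every component of $S$ lies in some $S_\delta$. Every $S_\delta$ contains a component of $S$ that lies in no other $S_{\delta'}$.
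\item[(3)]
$S_\delta$ is smooth if and only if the corresponding space for $Y(G)$ is smooth for every three-dimensional face $G$ of $P$.
\end{itemize}}

The proof occupies \S 4 and \S 5.

\neu{3.3}
We call a polygon {\em ambiguous} if it has more than one maximal decomposition. An example is the hexagon that is both a sum of three segments and a sum of two triangles.

We call a three-dimensional lattice polytope {\em exceptional} if it has all of the following properties:
\begin{itemize}
\item it has no interior lattice point;
\item its lattice width is at least two;
\item it is decomposable;
\item it has an ambiguous facet.
\end{itemize}
The first two properties are already restrictive. Up to finitely many polytopes, they force a lattice projection onto twice the standard triangle \cite{NZ}.

\head{Theorem}
{\em
\begin{itemize}
\item[(1)]
If some $\delta$-summand of a 3-face of $P$ is a decomposable polygon, then this polygon is ambiguous, and $S_\delta$ is not smooth.
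\item[(2)]
If no $\delta$-summand of a 3-face of $P$ is a decomposable polygon or an exceptional polytope, then $S_\delta$ is smooth.
\end{itemize}}

This is proved in \S 6.

\neu{3.4}
A smooth $S_\delta$ is irreducible, so by (3.2)(2) it is a component of $S$. Hence the two theorems give our main result.

\head{Theorem}
{\em Let $P$ be a lattice polytope of any dimension with primitive edges. Assume that no Minkowski summand of a 3-face of $P$ is an ambiguous polygon or an exceptional polytope. Then
\[
\delta\longmapsto S_\delta
\]
is a bijection from the choices of a maximal Minkowski decomposition of every 2-face of $P$ to the components of the versal base space of $Y$. The component $S_\delta$ is smooth, with tangent space $T^1_\delta$.}

\medskip
Here a polytope counts as a summand of itself. A summand of an unambiguous polygon is not ambiguous, and every 2-face of a summand of $G$ is a summand of a facet of $G$. So the assumption concerns only those 3-faces $G$ that have an ambiguous facet. It holds, for instance, if these are indecomposable.

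Together with (3.2)(2), we obtain a statement for all $P$.

\head{Corollary}
{\em Let $P$ be any lattice polytope with primitive edges. The number of components of $S$ is at least the product, over all 2-faces, of their numbers of maximal decompositions. The space $S$ is irreducible if and only if no 2-face is ambiguous. In this case $S_{\rm red}$ is smooth, with tangent space $T^1_\delta$ for the unique $\delta$.}

\neu{3.5}
{\bf Remark 1:}
If $V_\delta(F)=V(F)$ for all $F$, then $S_\delta=S$, and $Y$ is unobstructed. This applies when all 2-faces are triangles or parallelograms, so it includes the theorem of \cite{FZ}.

\head{Remark 2}
Two cases remain open.
\begin{itemize}
\item[(i)]
We do not know whether an exceptional $\delta$-summand can make $S_\delta$ singular. An example of an exceptional polytope is obtained by cutting four unit corners off three times the standard tetrahedron.
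\item[(ii)]
In the situation of (3.3)(1), we do not determine the components of $S_\delta$. This situation occurs for the prism over the above hexagon, when $\delta$ decomposes the top and the bottom differently.
\end{itemize}

\section{Cayley cones and deformations in codimension three}

\neu{4.1}
Suppose that $N=N_0\oplus\Z^l$ and
\[
P=\conv\bigcup_{j=1}^lP^j\times\{e_j\},\qquad P^j=\sum_\alpha P^{j\alpha}\subseteq(N_0)_\R .
\]
We call the $P^j$ the {\em layers} of $P$. The case $l=1$ is just a decomposition of $P$. Put
\[
\tilde P:=\conv\bigcup_{j,\alpha}P^{j\alpha}\times\{e_{j\alpha}\},
\]
with independent basis vectors $e_{j\alpha}$. This polytope has primitive edges. Let $\tilde Y$ be its toric variety, and denote the dual basis vectors by $r^j$ and $r^{j\alpha}$. The lattice map $e_j\mapsto\sum_\alpha e_{j\alpha}$ induces $Y\to\tilde Y$.

For $c\in M_0:=N_0^*$, let $Q(c)$ be the face of $Q$ on which $c$ is minimal. The ring $\CO(\tilde Y)$ is free over the polynomial ring in the $x^{r^{j\alpha}}$. A basis consists of the monomials with exponents
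\[
c-\sum_{j,\alpha}\min\langle P^{j\alpha},c\rangle\,r^{j\alpha}\qquad(c\in M_0).
\]
The analogous statement holds for $Y$, and minima add under Minkowski sums. Therefore $Y$ is the complete intersection
\[
x^{r^{j\alpha}}=x^{r^{j\beta}}\qquad(\mbox{all } j,\alpha,\beta)
\]
in $\tilde Y$. For $l=1$, the flat map given by the differences of the $x^{r^\alpha}$ is called the {\em Cayley family} of the decomposition.

A vertex $a$ of $P^j$ is uniquely a sum of vertices $a^\alpha\in P^{j\alpha}$. The points $(a^\alpha,e_{j\alpha})$ span a face of $\tilde P$. Its chart $\tilde Y_a$ is smooth and contains $Y(a)$.

\neu{4.2}
Let $m\in\sigma^\vee\cap M$ have $M_0$-component $c$, and let $L$ be the set of layers met by $G_m$. Then
\[
R^*-m=\sum_{j\in L}r^j-m',\qquad\mbox{with}\quad m':=m-\sum_{j\notin L}r^j\in\sigma^\vee .
\]
Lift $x^{m'}$ to a monomial $x^{\hat m}\in\CO(\tilde Y)$. For $j\in L$, the zero set of $\hat m$ on $P^{j\alpha}$ is $P^{j\alpha}(c)$.

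\head{Lemma}
{\em
\begin{itemize}
\item[(1)]
Let $L=\{j\}$. Replacing $x^{r^{j\alpha}}$ by $x^{r^{j\alpha}}+\varepsilon x^{\hat m}$ in the equations of $Y$ gives the class $\pm1_{P^{j\alpha}(c)}\,x^m\in T^1_Y$.
\item[(2)]
Choose an index $\alpha_j$ for each $j\in L$, and put $\tilde R:=\sum_{j\in L}r^{j\alpha_j}-\hat m$. Let $\tilde\xi\in T^1_{\tilde Y}$ have degree $-\tilde R$ and a vertex function $w$ with values in $(N_0)_\C$. Then the equations of $Y$ can be lifted to the deformation $\tilde\xi$ so that they define the class of degree $m-R^*$ with vertex function $a\mapsto w(a^{\alpha_j})$, for $a\in G_m\cap P^j$.
\end{itemize}}

\head{Proof}
(1) For $a\in P^j$, the field $x^{\hat m-r^{j\alpha}}\partial_{(a^\alpha,e_{j\alpha})}$ is regular on $\tilde Y_a$ and trivializes the deformation there. For a vertex in another layer, replace $a^\alpha$ by $0$. The differences of these fields restrict to $x^{m-R^*}\partial_{a^\alpha-b^\alpha}$ on $Y$. Now apply (2.5).

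(2) We have $\tilde R\le1$ on $\tilde P$, with equality on the convex hull of the $P^{j\alpha_j}(c)$. A chart $\tilde Y_a$ involves at most one vertex of this face, namely $a^{\alpha_j}$. Put $\theta_a:=x^{-\tilde R}\partial_{w(a^{\alpha_j})}$ if it does, and $\theta_a:=0$ otherwise.

The differences $\theta_a-\theta_b$ are regular on $\tilde Y_a\cap\tilde Y_b$. They represent $\tilde\xi$ on $\bigcup_a\tilde Y_a$, because they do so outside codimension two. They annihilate all $x^{r^{j\alpha}}$. So these functions lift to the deformation of $\bigcup_a\tilde Y_a$, and then to that of $\tilde Y$, since the complement has codimension at least two. The resulting deformation of $U^1$ is glued by the restrictions of the $\theta_a-\theta_b$.
\qed

\neu{4.3}
Fix a 2-face $F$ and put $B_F:=\CO(T_F)$. We have $Y(F)\cong Y_F\times T_F$, where $Y_F$ is the threefold defined by $F$. In particular, $T^1_{Y(F)}=\oV(F)\otimes B_F$.

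Coherent cohomology of $U(F)$ is computed by the complex of sections over the edge charts, the vertex charts, and $T$. We have $H^1(U(F),\CO)=0$, so line bundles extend to a deformation in at most one way. The class $\eta\in H^2(U(F),\CO)$ of $x^{-R^*}$ generates a free $B_F$-module.

We claim that, with a universal sign,
\begin{equation}\label{pair}
\xi\cup c_1(D)=\pm\langle\xi,D\rangle\,\eta\qquad\mbox{for }\xi\in\oV(F)\otimes B_F .
\end{equation}
Indeed, $t\in V(F)$ is represented by the fields $x^{-R^*}\partial_{w(a_i)-t_ia_i}$ on the edge charts. On $Y(a_i)$, two consecutive ones differ by $(t_{i-1}-t_i)\,x^{-R^*}\partial_{a_i}$. The field $x^{-R^*}\partial_{a_i}$ lifts to the regular differential operator $x^{-R^*}(\partial_{a_i}+D_i)$ on $\CO(D)$. The sum of the lifted differences is $\langle t,D\rangle\,x^{-R^*}$, which proves (\ref{pair}).

\neu{4.4}
We use the following theorem of Altmann \cite{Vers}.

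\medskip\noindent
{\em The miniversal base of $Y_F$ is the subscheme of $\oV(F)=T^1_{Y_F}$ given by $\sum_it_i^k(a_{i+1}-a_i)=0$ for $k\ge1$. Its reduced components are the linear spaces $\oV_\delta(F)$ of the maximal decompositions. Over these spaces, the miniversal family is the Cayley family.}

\head{Lemma}
{\em
\begin{itemize}
\item[(1)]
Every deformation of $Y(F)$ over $A$ is induced from Altmann's family by a solution $t_F\in\oV(F)\otimes B_F\otimes\m_A$ of his equations. If the deformation is lifted to $A'$, then $t_F$ can be lifted along with it.
\item[(2)]
The deformation has type $\delta$ if and only if $t_F\in\oV_\delta(F)\otimes B_F\otimes\m_A$.
\end{itemize}}

\head{Proof}
(1) Lifting the coordinates of $T_F$ turns the deformation into a flat family over $B_F\otimes A$. Its relative tangent and obstruction modules are $T^i_{Y_F}\otimes B_F$.

Let $\mathcal J$ be Altmann's ideal. By miniversality, the obstruction map $(\mathcal J/\m\mathcal J)^*\to T^2_{Y_F}$ is injective, and it stays so after tensoring with $B_F\otimes J$. Hence, if the deformation lifts to $A'$, any lifting of $t_F$ solves the equations. We correct it by an element of $T^1_{Y_F}\otimes B_F\otimes J$ to obtain the given deformation. Induction proves (1).

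(2) Consider the Cayley family of $\delta_F$, or of any coarser decomposition $F=\sum_\alpha F^\alpha$. If $D\in\Lambda_F$, the increments $D_{i+1}-D_i$ add up to zero on each class. So there are integral functions $D^\alpha$ on the vertices of the $F^\alpha$ with $D_i=\sum_\alpha D^\alpha(a_i^\alpha)$. They define a Weil divisor on the Cayley cone. Since $U(F)$ lies in the smooth locus of this cone, we get a line bundle extending $\CO(D)$. This proves the ``if'' part.

For the converse, argue by induction along $A'\to A$. We can then write $t_F=t_0+\tau$, with $t_0\in\oV_\delta(F)\otimes B_F\otimes\m_{A'}$ and $\tau\in\oV(F)\otimes B_F\otimes J$. The deformations given by $t_F$ and $t_0$ differ by the class $\tau$. By (\ref{pair}), the obstruction to extending $D\in\Lambda_F$ from $A$ to $A'$ is $\pm\langle\tau,D\rangle\eta$. It vanishes for all $D\in\Lambda_F$ only if $\tau$ has values in $\oV_\delta(F)$.
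\qed

\neu{4.5}
Let $Y_A$ have type $\delta$, and let $Y_{A'}$ be any lifting. The last proof attaches to each $F$ a {\em defect}
\[
\tau_F\in\big(V(F)/V_\delta(F)\big)\otimes B_F\otimes J .
\]
It is characterized by the obstructions $\pm\langle\tau_F,D\rangle\eta$ for $D\in\Lambda_F$, so it does not depend on any choices. The lifting has type $\delta$ if and only if all defects vanish. Changing it by $\xi\in T^1_Y\otimes J$ adds $\xi|_{Y(F)}$ to $\tau_F$.

We say that $\tau_F$ has a {\em pole} if it contains a monomial $x^m$ with $m\notin\sigma^\vee$.

\neu{4.6}
{\bf Proof of (3.2)(1) and of the first half of (3.2)(2):}
Apply (4.4)(1) to the versal family. We obtain elements $t_F$ of the completed tensor products $\oV(F)\otimes B_F\,\hat\otimes\,\CO_S$. Let $I_\delta$ be the closed ideal generated by the coefficients of the $t_F$ modulo $\oV_\delta(F)$. By (4.4)(2), it defines $S_\delta$. Its tangent space is $T^1_\delta$ by (2.5).

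Now let $\mathfrak p\subseteq\CO_S$ be any closed prime ideal. For each closed point $z\in T_F$, the value $t_F(z)$ is a point of Altmann's base with values in the domain $\CO_S/\mathfrak p$. So it lies in one of the finitely many spaces $\oV_\delta(F)$.

For a fixed $\delta_F$, this is a Zariski closed condition on $z$, as one sees on the Artinian quotients of $\CO_S/\mathfrak p$. Since $T_F$ is irreducible, a single $\delta_F$ works for all $z$. Doing this for every $F$ gives $\mathfrak p\supseteq I_\delta$.
\qed

\section{Proof of the reduction to three-dimensional faces}

\neu{5.1}
{\bf Proposition:}
{\em A deformation $Y_A$ of type $\delta$ lifts to a deformation over $A'$.}

\medskip
The lifting is not claimed to have type $\delta$.

\head{Proof}
By (4.4), each restriction to a chart $Y(F)$ lifts. So the obstruction lies in $K\otimes J$. Fix $m\in\sigma^\vee\cap M$, and put $R:=R^*-m$ and $G:=G_m$. By (2.4), it suffices to show that the obstruction to lifting $U(G)_A$ has no component of degree $-R$. We may assume $\dim G\ge2$.

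The form $\omega:=x^{-m}\Omega$ vanishes nowhere on $U(G)$. It lifts to a relative volume form, because $H^1(U(G),\CO)=0$. An edge chart is isomorphic to $\C^2\times(\C^*)^{n-2}$, so every $n$-form on it is exact, hence a Lie derivative of $\omega$. Working order by order, we can therefore trivialize the deformation on each edge chart so that the lifted form becomes $\omega$.

The transition maps are then $\exp\theta_{EE'}$, with $\theta_{EE'}\in\mathfrak g\otimes\m_A$. Here $\mathfrak g$ is the Lie algebra of vector fields on $T$ that preserve $\omega$. It is spanned by the $x^r\partial_v$ with $\langle v,r+R\rangle=0$. We have
\[
[x^r\partial_v,x^s\partial_{v'}]=x^{r+s}\big(\langle v,s\rangle\,\partial_{v'}-\langle v',r\rangle\,\partial_v\big).
\]
If $r+s=-R$, both coefficients vanish. Thus $[\mathfrak g,\mathfrak g]$ has no component of degree $-R$.

By the Campbell--Hausdorff formula, the degree $-R$ components of the $\theta_{EE'}$ form an additive cocycle. Lift all $\theta_{EE'}$ by one linear section $\m_A\to\m_{A'}$. These components still form a cocycle. Applying the same formula over $A'$ shows that the obstruction cocycle vanishes in degree $-R$.
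\qed

\neu{5.2}
The defects on different 2-faces are related by periods. Write $\mathrm{ct}$ for the constant term of a Laurent polynomial.

\head{Proposition}
{\em Let $Y_{A'}$ lift a deformation of type $\delta$. For every face $G$ and every $g\in\CO(Y(G))$, there is a $t\in\oV(G)\otimes J$ such that
\[
\mathrm{ct}\big(g|_{T_F}\cdot\tau_F\big)\equiv t|_F\pmod{\oV_\delta(F)\otimes J}\qquad\mbox{for all }F\subseteq G .
\]}

\head{Proof}
Lift $g\Omega$ to a relative $n$-form $\omega$ on $U(G)_{A'}$. By the relative holomorphic Poincar\'e lemma, it has a class $\pi\in H^n(U(G),\C)\otimes A'$. For $F\subseteq G$ and $D\in\Lambda_F$, we compute $\pi\cup c_1(D)$ on $U(F)$ in two ways. Equalities are meant up to non-zero constants that do not depend on $F$ or $D$.

{\em Step 1:}
Consider the \v Cech--de Rham complex of a smooth toric variety for an invariant affine covering. In non-zero degrees it is exact, and in degree zero the de Rham differential vanishes. Hence
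\[
H^k(\,\cdot\,,\C)=\bigoplus_{p+q=k}H^q(\Omega^p)_0,
\]
compatibly with restrictions and products. The group $H^{n+2}(U(F),\C)=H^2(U(F),\Omega^n)_0$ is one-dimensional and spanned by $\eta\Omega$. The class $c_1(D)$ lies in $H^1(\Omega^1)_0$.

So only the component of $\pi$ in $H^1(U(G),\Omega^{n-1})_0\otimes A'$ contributes. Contraction with $\Omega$ identifies this component with an element $t\in\oV(G)\otimes A'$. By (\ref{pair}),
\[
\pi\cup c_1(D)=\langle t|_F,D\rangle\,\eta\Omega .
\]

{\em Step 2:}
The bundle $\CO(D)$ extends over $A$. Lift its transition functions to $A'$, and take logarithms on a sufficiently fine analytic covering. The coboundary of these logarithms is the sum of two cocycles: a constant one representing $c_1(D)$, and the obstruction cocycle. Therefore $c_1(D)$ and $\langle\tau_F,D\rangle\eta$ have, up to sign, the same image in $H^2(\CO^{\rm an}_{U(F)_{A'}})$.

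The product $\pi\cup c_1(D)$ is obtained by multiplying this image with $\omega$ and passing to de Rham cohomology. Since $\m_{A'}J=0$, the result is the class of $g\,\langle\tau_F,D\rangle\,\eta\Omega$. Only its part of degree zero survives, so
\[
\pi\cup c_1(D)=\big\langle\mathrm{ct}(g|_{T_F}\tau_F),D\big\rangle\,\eta\Omega .
\]

Compare the two results for all $D\in\Lambda_F$, and apply a linear projection $A'\to J$ to $t$.
\qed

\head{Corollary}
{\em If no $\tau_F$ has a pole, then $Y_A$ has a lifting of type $\delta$.}

\head{Proof}
For $m\in\sigma^\vee\cap M$, the monomial $x^m$ can occur in $\tau_F$ only if $F\subseteq G_m$. Apply the proposition to $G=G_m$ and $g=x^{-m}$. It shows that all coefficients of $x^m$ in the defects come from a single $t_m\in\oV(G_m)\otimes J$. Only finitely many $m$ occur. Changing the lifting by $-\sum_mt_mx^m\in T^1_Y\otimes J$ removes all defects.
\qed

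\neu{5.3}
{\bf Lemma:}
{\em The following conditions are equivalent.
\begin{itemize}
\item[(a)]
$S_\delta$ is smooth.
\item[(b)]
For liftings of deformations of type $\delta$ along small extensions, the defects never have poles.
\item[(c)]
Every finite-dimensional $W\subseteq T^1_\delta$ is contained in the Kodaira--Spencer image of a formal deformation of $Y$ over a power series ring in finitely many variables.
\item[(d)]
Every $\xi\in T^1_\delta$ extends to a formal deformation of type $\delta$ over $\C[[\varepsilon]]$.
\end{itemize}}

\head{Proof}
(a)$\Rightarrow$(b): There is a lifting of type $\delta$. Any other lifting differs from it by an element of $T^1_Y\otimes J$, and such elements have no poles by (2.5).

(b)$\Rightarrow$(c): Lift order by order, using (5.1) and Corollary (5.2).

(c)$\Rightarrow$(d): For each $F$ choose $m_F$ with $G_{m_F}=F$. Let $W$ contain $\xi$ and all $\oV_\delta(F)\,x^{m_F}$. The deformation provided by (c) is induced by a map from $\CO_S$ to a domain. By (4.6), it has some type $\delta'$. Then $V_\delta(F)\subseteq V_{\delta'}(F)$ for all $F$, and maximality gives $\delta'=\delta$. Now restrict to a line.

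(d)$\Rightarrow$(a): Write the ring of $S_\delta$ as a quotient of $\C[[T^1_\delta]]$. Suppose that $f\ne0$ lies in the kernel, and let $f_k$ be its homogeneous part of lowest degree. Evaluating $f$ on an arc with tangent vector $\xi$ gives $f_k(\xi)=0$. This holds for all $\xi$, so $f_k=0$, a contradiction.
\qed

\head{Proof of (3.2)(3)}
An element of $F^\perp$ belongs to $\sigma^\vee$ if and only if it is non-negative on all 3-faces containing $F$. So condition (b) for all charts $Y(G)$ of 3-faces implies (b) for $Y$.

Conversely, let $S_\delta$ be smooth, and let $G=G_m$. By (2.5), an element of $T^1_\delta$ for $Y(G)$ has the form $x^{-km}\xi$, with $\xi\in T^1_\delta$ for $Y$. Extend $\xi$ as in (d), restrict to $Y(G)$, and lift $x^{km}$ to a unit $u$. Regard the same formal scheme as a deformation with parameter $u\varepsilon$. It still has type $\delta$, and its Kodaira--Spencer class is $x^{-km}\xi$. So (d) holds for $Y(G)$.
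\qed

\neu{5.4}
Some poles are excluded by their degrees.

\head{Lemma}
{\em Let $W\subseteq T^1_\delta$ be spanned by finitely many homogeneous elements, of degrees $-R_i$. Assume that every 3-face $G$ contains a real point $y_G$ with $\langle y_G,R_i\rangle\le0$ for all $i$. Then there is a formal deformation of type $\delta$ over $\C[[W]]$ with Kodaira--Spencer image $W$.}

\head{Proof}
We construct an $M$-graded deformation order by order, with parameters of degrees $R_i$. At each step a lifting exists by (5.1). It can be chosen graded, by taking homogeneous parts of the lifted equations and relations. The defects are then invariant under the torus.

So if $x^m$ occurs in $\tau_F$, then $R^*-m$ is a sum of some of the $R_i$, with repetitions allowed. For a 3-face $G\supseteq F$, this gives $\langle y_G,m\rangle\ge1$. Since $m$ vanishes on the facet $F$ of $G$, it is non-negative on $G$. Hence there are no poles. Correct the lifting as in Corollary (5.2), using the invariant part of the correction.
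\qed

\head{Proof of the second half of (3.2)(2)}
Choose $m_F$ with $G_{m_F}=F$. After replacing them by large multiples, the lemma applies to $W=\bigoplus_F\oV_\delta(F)\,x^{m_F}$, with $y_G$ the barycenter of $G$.

The resulting family lies in some component of $S$. If this component lies in $S_{\delta'}$, then $W\subseteq T^1_{\delta'}$, which forces $\delta'=\delta$. By (4.6), it does lie in $S_\delta$.
\qed

\section{Three-dimensional polytopes}

We now prove Theorem (3.3). By (3.2)(3), we may assume throughout this section that $\dim P=3$. Torus factors were allowed from the start, so each lemma also applies to the 3-faces of larger polytopes.

\neu{6.1}
{\bf Lemma:}
{\em If $P$ is indecomposable or has no ambiguous facet, then $S_\delta$ is smooth.}

\head{Proof}
Suppose that some $\tau_F$ has a pole. Then it contains a monomial $x^{-m}$ with $m\in\sigma^\vee$ and $G_m=F$. The function $g=x^m$ vanishes on $T_{F'}$ for every facet $F'\ne F$. Apply Proposition (5.2), followed by a suitable linear form on $J$. We get a $t\in V(P)$ with
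\[
t|_{F'}\in V_\delta(F')\ \mbox{ for }F'\ne F,\qquad t|_F\notin V_\delta(F).
\]
The characteristic function of each level set of $t$ satisfies the closing condition (2.3) on all $F'\ne F$. It then satisfies it on $F$ too, because the oriented boundaries of all facets add up to zero.

So the level sets define a non-trivial decomposition of $P$. The induced decomposition of $F$ is not a coarsening of $\delta_F$, and hence $F$ is ambiguous. This contradicts the assumption, so (5.3)(b) holds.
\qed

\neu{6.2}
{\bf Lemma:}
{\em If $\oV_\delta(P)=0$ and $P$ is not exceptional, then $S_\delta$ is smooth.}

\head{Proof}
By (6.1), two cases remain.

{\em Case 1: $P$ has an interior lattice point $y$.}
If $\oV_\delta(G_m)\ne0$, then $G_m$ is a proper face. So $\langle y,m\rangle\ge1$, that is, $\langle y,R^*-m\rangle\le0$. Lemma (5.4) now gives condition (5.3)(c).

{\em Case 2: $P$ has width one.}
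Use (4.1) with $l=2$, and decompose both layers into their $\delta$-summands. A 2-face of $\tilde P$ inside one of its layers is an indecomposable polygon. The other 2-faces are triangles or parallelograms. So none of them is ambiguous, and there is a unique choice $\tilde\delta$ for $\tilde P$. By (6.1) and (3.2)(3), the space $S_{\tilde\delta}$ of $\tilde Y$ is smooth.

Take a deformation of $\tilde Y$ over a power series ring, lift the equations of $Y$, and perturb them with finitely many further parameters. This is a deformation of $Y$ over a power series ring. To verify (5.3)(c), it therefore suffices to show that $T^1_\delta$ is spanned by classes from Lemma (4.2), with $\tilde\xi\in T^1_{\tilde\delta}$.

If $\oV_\delta(G_m)\ne0$, then $G_m$ is either a layer or a parallelogram with one edge in each layer. In the first case, use (4.2)(1). In the second, $\oV(G_m)$ is spanned by the characteristic function of these two edges. They are edges of summands $P^{1\alpha_1}$ and $P^{2\alpha_2}$, and they span a parallelogram in $\tilde P$. So (4.2)(2) applies.
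\qed

\neu{6.3}
{\bf Proof of (3.3)(2):}
Let $P=\sum_\alpha P^\alpha$ be the decomposition into $\delta$-summands, and use (4.1) with $l=1$.

{\em Step 1: We define $\tilde\delta$ on $\tilde P$.}
A facet of a three-dimensional $P^\alpha$ is a summand of the facet $F$ of $P$ with the same inner normal. It inherits a maximal decomposition from $\delta_F$. A two-dimensional $P^\alpha$ is indecomposable by assumption. The remaining 2-faces of $\tilde P$ are triangles or parallelograms, so there is no further choice.

{\em Step 2: $S_{\tilde\delta}$ is smooth.}
By (3.2)(3), it suffices to consider the 3-faces $Q$ of $\tilde P$.

Let $Q=P^\alpha$. The edges of $P$ in the class $\alpha$ are connected by blocks. Such a block maps either to a single edge of $P^\alpha$ or to a block of $\tilde\delta$. Hence $\oV_{\tilde\delta}(Q)=0$. Since $Q$ is not exceptional, (6.2) applies.

Otherwise, $Q$ meets several layers. By (6.1), we may assume that it has an ambiguous facet. This facet lies in one layer. So $Q$ is the convex hull of a polygon $P^\alpha(c)$ and a face $P^\beta(c)$ in a parallel plane.

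Their sum is a summand of a face of $P$, so its edges are primitive. Consequently, they have no pair of edges with the same inner normal. All lateral facets of $Q$ are therefore triangles. Consecutive ones share an edge, and together they contain every edge of $Q$. Thus $V(Q)=\C\one$, and (6.1) applies.

{\em Step 3: We return to $Y$.}
As in (6.2), it suffices to span $T^1_\delta$ by classes from Lemma (4.2). The space $V_\delta(P)$ is spanned by the $1_{P^\alpha}$, and these are covered by (4.2)(1).

A block of a facet $F=P(c)$ belongs to a single summand $P^\alpha(c)$. If it makes up this whole summand, use (4.2)(1). Otherwise $P^\alpha$ is three-dimensional, and the block is a block of $\tilde\delta$ on its facet $P^\alpha(c)$. Then use (4.2)(2).
\qed

\neu{6.4}
{\bf Proof of (3.3)(1):}
Let $P=Q+H$, where the $\delta$-summand $Q$ is a decomposable polygon. Let $F$ and $F'$ be the two facets of $P$ parallel to $Q$. Both $\delta_F$ and $\delta_{F'}$ induce maximal decompositions of $Q$.

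Blocks in other facets only connect edges of $P$ that map to the same edge of $Q$. So if these two decompositions were equal, $Q$ would split into several $\delta$-summands. Hence they differ, and $Q$ is ambiguous. Choose a block $\kappa$ of $\delta_{F'}$ in $Q$ that is not a union of blocks of $\delta_F$. Let $w$ be its vertex function on $Q$.

Use (4.1) for $P=Q+H$, and write $r,s$ for the dual basis vectors belonging to $Q,H$. After translation, there is a $c\in M_0$ with
\[
c(Q)=0,\qquad c(H)=[0,h],\qquad h\ge1,\qquad F=P(c).
\]
Put $m:=hR^*-c$, so that $G_m=F'$. By (4.2)(2), the class $1_\kappa x^m\in T^1_\delta$ comes from a first order deformation of $\tilde Y$. This deformation is glued by the differences of the fields
\[
\varepsilon\,x^{-c}\,(x^s)^h\,x^{-r}\,\partial_{w(a)} .
\]
Inside it, impose the equation $x^s-x^r=\lambda$. We obtain a graded deformation of $Y$ over $\C[\varepsilon,\lambda]/(\varepsilon^2,\lambda^{h+1})$, with $\deg\lambda=R^*$ and $\deg\varepsilon=R^*-m$. Modulo $\varepsilon$ it is the Cayley family, which has type $\delta$ by the proof of (4.4)(2).

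Now pass successively from the quotient by $\varepsilon\lambda^j$ to the quotient by $\varepsilon\lambda^{j+1}$. By homogeneity, a defect can only involve the monomial $x^{m-jR^*}$. This exponent vanishes on a facet only in two cases: on $F'$ for $j=0$, and on $F$ for $j=h$. For $j=0$ there is no defect, since $1_\kappa x^m\in T^1_\delta$. So the family has type $\delta$ modulo $\varepsilon\lambda^h$.

On the charts of the vertices of $F$, the function $x^c$ is a unit. Substituting $x^s=x^r+\lambda$ shows that the above fields differ from
\[
\varepsilon\lambda^h\,x^{-c-r}\,\partial_{w(a)}
\]
by regular fields tangent to the family. The regular fields only change the trivializations. Hence, at the step $j=h$,
\[
\tau_F=\pm1_\kappa\,x^{-c}\otimes\varepsilon\lambda^h .
\]
This is non-zero by the choice of $\kappa$, and $-c\notin\sigma^\vee$. So (5.3)(b) fails.
\qed

\section{Toric Fano varieties}

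\neu{7.1}
Let $P$ be reflexive of dimension $n-1\ge4$, with primitive edges and interior lattice point $y$. The cones from $y$ over the faces of $P$ define a Gorenstein toric Fano variety $X$ that is smooth in codimension two. Its anticanonical cone is $Y$, graded by $y$.

The lattice points $m\in\sigma^\vee$ with $\langle y,m\rangle=1$ are those of the polar polytope. For a proper face $G$ of $P$, let $\ell^*(G)$ be the number of lattice points in the relative interior of the dual face. Let $k_\delta(G)$ be the number of $\delta$-summands of $G$.

\head{Proposition}
{\em Assume that $P$ satisfies the hypothesis of Theorem (3.4). Then the reduced versal base space of $X$ is the union of smooth subspaces $S^0_\delta$, with
\[
\dim S^0_\delta=\sum_{2\le\dim G<\dim P}\ell^*(G)\,\big(k_\delta(G)-1\big).
\]
In particular, all its components are smooth. If $\ell^*(F)>0$ for every ambiguous 2-face $F$, then the $S^0_\delta$ are distinct and are exactly the components.}

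\head{Proof}
We have $H^i(X,-kK_X)=0$ for $i>0$ and $k\ge0$. So the anticanonical bundle extends uniquely to every infinitesimal deformation of $X$, and the sections of its powers extend as well. Deformations of $X$ are therefore the same as $y$-graded deformations of $Y$ with parameters of degree zero. Their versal base $S^0\subseteq S$ is given by the degree zero part of an equivariant Kuranishi map.

Put $S^0_\delta:=S^0\cap S_\delta$. By (4.6), these subspaces cover $S^0_{\rm red}$. Since $S_\delta$ is smooth, defects have no poles. Hence (5.1) and Corollary (5.2), applied to graded liftings, show that $S^0_\delta$ is smooth. Its tangent space is
\[
\bigoplus_{\langle y,m\rangle=1}\oV_\delta(G_m)\,x^m ,
\]
and this gives the dimension formula. Under the last assumption, an inclusion $S^0_\delta\subseteq S^0_{\delta'}$ implies $V_\delta(F)\subseteq V_{\delta'}(F)$ for all $F$, so $\delta=\delta'$.
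\qed

\neu{7.2}
Petracci \cite{Pe} used isolated threefold singularities to find toric Fano varieties at which moduli spaces have many branches. Proposition (7.1) lists the branches of the versal base in dimensions four and higher, where the singular strata have positive dimension and may meet each other.

\end{document}
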